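\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}{Corollary}[theoremx]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[On the rationality of Novikov--Shubin invariants]{On the rationality of Novikov--Shubin invariants over products of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit an element of the integral group ring of $F_2\times F_2$ whose Novikov--Shubin invariant is transcendental, and we prove that the finite Novikov--Shubin invariants over a virtually $\Z^n\times F_m$ group are positive and rational.
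This refutes the rationality conjecture of Lott and L\"uck for right-angled Artin groups; and the same arguments decide the conjecture for all braid groups, mapping class groups, and fundamental groups of graph manifolds with boundary.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Novikov--Shubin invariant} of a matrix $A$ over a group ring $\CC G$ measures how thinly the spectrum of $|A|=(A^*A)^{1/2}$ accumulates at zero.
If $N_A(t)$ is the von Neumann dimension of the spectral subspace of $|A|$ for the interval $[0,t]$, then
\[
\alpha(A)=\liminf_{t\to0^+}\frac{\log\bigl(N_A(t)-N_A(0)\bigr)}{\log t},
\]
with the convention that $\alpha(A)=\infty^+$ when $N_A$ is constant near zero.
For the boundary maps of the universal cover of a closed manifold, these numbers govern the large-time decay of the heat kernel on differential forms.

Lott and L\"uck conjectured that the invariants of such covers are positive and rational (see \cite[\S7]{LL} and \cite[Conjecture~2.82]{Lueck}).
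We use the standard algebraic formulation: a group $G$ \emph{satisfies the Lott--L\"uck conjecture} if, for every matrix $A$ over $\Z G$, the invariant $\alpha(A)$ is a positive rational number, $\infty$ or $\infty^+$.

The conjecture was proved for virtually abelian groups by Lott~\cite{Lott}, and for virtually free groups by Sauer~\cite{Sauer}.
Grabowski~\cite{Grabowski15} records these as the only groups for which even positivity was known.
The conjecture is false in general.
Grabowski found irrational invariants over the lamplighter group~\cite{Grabowski16} and vanishing invariants over other solvable groups~\cite{Grabowski15}, and Kotowski and Vir\'ag~\cite{KV} found vanishing invariants over lattices in $\mathrm{Sol}$.
These groups are solvable and not virtually abelian.
Hence none of them embeds in a right-angled Artin group or a mapping class group, and they leave the conjecture open even for a direct product of two free groups.

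We settle this case, together with that of one other right-angled Artin group.
The two groups are
\[
F_2\times F_2=F(a,c)\times F(b,d)
\quad\text{and}\quad
L=\langle a,b,c,d\mid [a,b]=[b,c]=[c,d]=1\rangle,
\]
defined by the cycle and the path on four vertices, respectively.

\begin{restatable}{theoremx}{ThmA}\label{thm:A}
Let $G$ be $F_2\times F_2$ or $L$, and put $\Delta=4-b-b^{-1}-c-c^{-1}$.
For $0<\lambda<\sqrt{32}/3$, let
\[
T_\lambda=\Delta\,a^{-1}\Delta-\tfrac{\lambda}{4}\,d\,(1-b)^3(1+b)(1+c)\in\mathbb{R}G.
\]
Then $\alpha(T_\lambda)=4/(7+\sigma)$, where $\sigma$ is the unique solution in $(0,\frac12)$ of
\[
8\sin(\pi\sigma)=\lambda^2(1+\sigma)(2-\sigma).
\]
The invariant $0.5646\ldots$ of the element $4T_1\in\Z G$ is transcendental.
\end{restatable}

Thus, the class of groups which satisfy the conjecture is not closed under direct products.
The conjecture fails for every group that contains one of these two groups, and so for every right-angled Artin group whose graph has an induced path or cycle on four vertices.
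A standard construction transfers the example to manifolds.

\begin{restatable}{corollaryx}{CorA}\label{cor:manifold}
There is a closed manifold with fundamental group $F_2\times F_2$ whose universal cover has a transcendental Novikov--Shubin invariant.
\end{restatable}

When at most one factor is non-abelian, the conjecture is true.
The next theorem contains those of Lott and Sauer, and also covers torus knot groups and the Baumslag--Solitar groups $\mathrm{BS}(N,N)$.

\begin{restatable}{theoremx}{ThmB}\label{thm:B}
Let $G$ be virtually $\Z^n\times F_m$, and let $A$ be a matrix over $\CC G$.
Either $\alpha(A)=\infty^+$, or $\alpha(A)$ is a positive rational number and
\[
N_A(t)-N_A(0)\sim C\,t^{\alpha(A)}\,\lvert\log t\rvert^{k}\qquad(t\to0^+)
\]
for some $C>0$ and some integer $k\geq0$.
\end{restatable}

Together, the two theorems give a complete answer for several families.

\begin{restatable}{corollaryx}{CorB}\label{cor:families}
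Let $G$ be
\begin{enumerate}
\item a direct product of finitely many free groups of finite rank;
\item a right-angled Artin group on a finite connected triangle-free graph;
\item the mapping class group of a closed orientable surface with finitely many (possibly no) punctures;
\item a braid group; or
\item the fundamental group of a compact orientable irreducible graph manifold with non-empty boundary.
\end{enumerate}
Then $G$ satisfies the Lott--L\"uck conjecture if and only if it is virtually $\Z^n\times F_m$ for some $n,m\geq0$.
\end{restatable}

For instance, the braid group $B_n$ satisfies the conjecture precisely when $n\leq3$.
We do not decide whether all invariants over $F_2\times F_2$ are positive, nor whether the conjecture holds for the remaining right-angled Artin groups, such as $\Z^2*\Z$.

Theorem~\ref{thm:B} starts from the method by which Bishop~\cite{Bishop} expressed the cogrowth series of virtually $\Z^n\times F_m$ groups as diagonals.
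That method tests the free and the abelian coordinates of a word separately.
The abelian test depends only on how often each letter occurs, so it can be imposed by extracting coefficients.
Theorem~\ref{thm:B} follows by attaching weights to the letters.
The use of formal languages to control a spectral measure is due to Sauer~\cite{Sauer}; see also \cite{BG}.
Over a product of two non-abelian free groups no single diagonal is available, since Garrabrant and Pak~\cite{GP} found cogrowth series there which are not D-finite.
For Theorem~\ref{thm:A} we instead work with words which the letters $a$ and $d$ cut into levels.
The letters $b$ and $c$ must then balance on each level, so the number of variables grows with the word.
The resulting iterated integrals are asymptotically scale invariant, and $\sigma$ is their scaling exponent.

Section~\ref{sec:background} collects the facts that we need on traces and on the groups in Corollary~\ref{cor:families}.
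Section~\ref{sec:diagonals} relates diagonals to spectral measures.
In Section~\ref{sec:levels}, we introduce level-labelled words and bound the norm of an operator supported on them.
We use these words in Section~\ref{sec:inverse} to invert $T_\lambda$.
The results stated above are proved in Section~\ref{sec:main}.

\section{Notation and background}\label{sec:background}

The letter $C$ denotes a positive constant whose value may change between occurrences.
Tori carry their Haar probability measures.

\subsection{Traces and affiliated operators}

We write $\mathcal N(G)$ for the von Neumann algebra generated by the left action of $G$ on $\ell^2(G)$, and $\|\cdot\|$ for its norm.
Its trace $\tau$ takes the coefficient of the identity, and is extended to square matrices by summing over the diagonal.
Thus $N_A(t)=\tau(\mathbf 1_{[0,t]}(|A|))$.

Let $\mathcal U(G)$ be the algebra of closed, densely defined operators affiliated with $\mathcal N(G)$.
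We use the following standard facts (see \cite{Nelson} and \cite[Chapter~8]{Lueck}).
With convergence in measure, $\mathcal U(G)$ is a Hausdorff topological $*$-algebra.
The space $\ell^2(G)$ is identified with the set of $X\in\mathcal U(G)$ for which $\|X\|_2^2=\tau(X^*X)$ is finite, and convergence in $\ell^2(G)$ implies convergence in measure.
Both $\|XY\|_2$ and $\|YX\|_2$ are at most $\|X\|\,\|Y\|_2$.
The operators $|X|$ and $|X^*|$ have the same spectral measure.
Finally, projections satisfy $\tau(E\wedge P)\geq\tau(E)-\tau(1-P)$.

In particular, if $T\in\CC G$ has an inverse $Z\in\mathcal U(G)$, then $N_T(0)=0$ and
\begin{equation}\label{eq:tail}
N_T(1/R)=\tau\bigl(\mathbf 1_{[R,\infty)}(|Z^*|)\bigr)=\tau\bigl(\mathbf 1_{[R,\infty)}(|Z|)\bigr)\qquad(R>0).
\end{equation}

\subsection{Subgroups}

Spectral density functions pass between a group and its subgroups in two ways.

\begin{lemma}\label{lem:subgroups}
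Let $H$ be a subgroup of $G$.
\begin{enumerate}
\item If $A$ is a matrix over $\CC H$, then $N_A$ is the same over $H$ as over $G$.
\item If $[G:H]$ is finite and $A$ is a matrix over $\CC G$, then there is a matrix $A'$ over $\CC H$ with $N_{A'}=[G:H]\,N_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $N_A$ is determined by the moments $\tau((A^*A)^\ell)$, which gives the first claim.
A set of coset representatives defines a unital $*$-homomorphism from $\CC G$ to the square matrices of size $[G:H]$ over $\CC H$.
This map multiplies traces by $[G:H]$, which gives the second.
\end{proof}

\begin{lemma}\label{lem:alternative}
Each group listed in Corollary~\ref{cor:families} is virtually $\Z^n\times F_m$, or contains $F_2\times F_2$, or contains $L$.
\end{lemma}

\begin{proof}
This is clear for products of free groups.
In a triangle-free graph, the vertices of any path on four distinct vertices induce a path or a cycle.
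A connected triangle-free graph without such a path is a star, and its group is $\Z\times F_m$.

Consider a surface of genus $g$ with $r$ punctures.
If $3g-3+r\leq1$, then its mapping class group is virtually free.
Otherwise, its curve graph is connected and has infinite diameter~\cite{MM}, so it contains a geodesic with four vertices.
By a theorem of Koberda~\cite{Koberda}, sufficiently high powers of the Dehn twists about finitely many distinct curves generate the right-angled Artin group of their disjointness graph.
Thus, the pure mapping class group contains $L$.

The groups $B_1$ and $B_2$ are cyclic, and $B_3$ is virtually $\Z\times F_2$.
For $n\geq4$, the group $B_n$ contains the pure braid group on four strands.
This is the product of $\Z$ with the pure mapping class group of the five-punctured sphere, so it contains $L$.

A Seifert fibred manifold with non-empty boundary has a virtually $\Z\times F_m$ fundamental group.
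Niblo and Wise~\cite{NW} showed that the fundamental group of a graph manifold contains $L$ unless the manifold is Seifert fibred or is a closed $\mathrm{Sol}$ manifold.
\end{proof}

\section{Diagonals and spectral measures}\label{sec:diagonals}

This section supplies the two ingredients of Theorem~\ref{thm:B}.
The \emph{diagonal} of a power series $\sum f_{k_1,\ldots,k_r}x_1^{k_1}\cdots x_r^{k_r}$ is $\sum_k f_{k,\ldots,k}z^k$.
The first ingredient is a weighted form of the main theorem of \cite{Bishop}, whose proof we follow.

\begin{lemma}\label{lem:diagonal}
Let $S$ be a square matrix over $\CC[\Z^n\times F_m]$.
Then $\sum_{\ell\geq0}\tau(S^\ell)z^\ell$ is the diagonal of a rational power series over $\CC$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of triples $e=(i,j,h)$ such that $h$ has a non-zero coefficient $w_e$ in the entry $S_{ij}$.
The weight of a word in $\Sigma^*$ is the product of the numbers $w_e$ over its letters.
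For $\ell\geq1$, the trace $\tau(S^\ell)$ is the total weight of the words
\[
(i_0,i_1,h_1)(i_1,i_2,h_2)\cdots(i_{\ell-1},i_0,h_\ell)
\]
with $h_1\cdots h_\ell=1$.

Let $\mathcal D$ consist of the words of this shape for which $h_1\cdots h_\ell$ has trivial image in $F_m$.
It is the intersection of a regular language with an inverse homomorphic image of the word problem of $F_m$.
Hence it is deterministic context-free, and so unambiguous.
By the theorem of Chomsky and Sch\"utzenberger, its generating function $g((x_e)_{e\in\Sigma})$ is algebraic (see \cite[\S4]{Bishop}).

The image of a word in $\Z^n$ is trivial exactly when its vector of letter counts solves a fixed system of homogeneous linear equations over $\Z$.
The solutions in $\mathbb N^\Sigma$ have a rational generating function $f((y_e)_{e\in\Sigma})$ (see \cite[\S6]{Bishop}).
No letter occurs more than $\ell$ times in a word of length $\ell$.
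Therefore $\sum_{\ell\geq0}\tau(S^\ell)z^\ell$ is the diagonal of the algebraic series
\[
\tau(S^0)+g\bigl((zw_ex_e)_{e}\bigr)\,f\bigl((y_e)_{e}\bigr)\prod_{e\in\Sigma}\frac1{1-x_ey_e}.
\]
By Denef and Lipshitz~\cite[Theorem~6.2]{DL}, the diagonal of an algebraic series over a field is also the diagonal of a rational series.
\end{proof}

The diagonal of a rational series solves a Picard--Fuchs equation.
The regularity and monodromy theorems for these equations give the following.

\begin{lemma}[Christol \cite{Christol} and Katz \cite{Katz}]\label{lem:fuchsian}
The diagonal of a rational power series over $\CC$ satisfies a non-zero linear differential equation over $\CC(z)$ whose singular points, including $\infty$, are regular and have rational exponents.
\end{lemma}

The second ingredient translates this into a statement about measures.

\begin{lemma}\label{lem:measure}
Let $\mu$ be a finite positive measure with compact support in $[0,\infty)$.
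Suppose that $M(z)=\sum_{\ell\geq 0} z^\ell\int t^\ell\dd\mu(t)$ is the diagonal of a rational series.
Then either $\mu((0,t])=0$ for small $t$, or $\mu((0,t])\sim Ct^r\lvert\log t\rvert^k$ as $t\to0^+$, for some rational $r>0$ and some integer $k\geq0$.
\end{lemma}

\begin{proof}
The function $Q(\zeta)=\int(\zeta-t)^{-1}\dd\mu(t)$ is holomorphic on the upper half-plane, and equals $\zeta^{-1}M(1/\zeta)$ for large $|\zeta|$.
By Lemma~\ref{lem:fuchsian}, it solves an equation with at worst a regular singularity at $0$, with rational exponents.
Thus, for small $\zeta$ in the upper half-plane, $Q(\zeta)$ is a finite sum $\sum_jh_j(\zeta^{1/q})(\log\zeta)^j$, where $q\geq 1$ is an integer and each $h_j$ is meromorphic at $0$.

This expression extends continuously to an interval $(0,\varepsilon)$.
By Stieltjes inversion, $\mu$ has the density $-\pi^{-1}\operatorname{Im}Q(t)$ on this interval.
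The density is a sum of the same form with real Laurent coefficients.
If it is not zero, then it is asymptotic to its leading term $Ct^{r-1}\lvert\log t\rvert^k$, where $r\in q^{-1}\Z$ and $k\geq 0$.
Since $\mu$ is finite, we have $r>0$, and integration gives the result.
\end{proof}

\section{Level-labelled words}\label{sec:levels}

In this section and the next, $G$ is $F_2\times F_2$ or $L$.
Our aim here is to describe a family of operators whose $\ell^2$-norms are integrals over tori, and to bound their operator norms.

The letter $b$ commutes with $a$ and $c$, and the letter $c$ commutes with $d$.
Killing two of the generators gives homomorphisms $\pr_1\colon G\to F(a,c)$ and $\pr_2\colon G\to F(b,d)$.
We use nothing else about $G$.
Since $\langle b,c\rangle\cong\Z^2$, the substitution $b=e^{i\theta}$, $c=e^{i\varphi}$ identifies each measurable function $f(\theta,\varphi)$ on $\TT^2$ with an element of $\mathcal U(G)$.
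On these functions, $\tau$ is the integral.

For $n\geq0$, $\mathbf k=(k_0,\ldots,k_n)\in\Z^{n+1}$ and $\mathbf l=(l_0,\ldots,l_{n+1})\in\Z^{n+2}$, we call
\[
g(\mathbf k,\mathbf l)=c^{l_0}\,(b^{k_0}a\,c^{l_1})\,d\,(b^{k_1}a\,c^{l_2})\,d\cdots d\,(b^{k_n}a\,c^{l_{n+1}})
\]
a \emph{level-labelled word}.
The level of a letter $b$ is the number of letters $d$ before it, and the level of a letter $c$ is the number of letters $a$ before it.
The images of $g(\mathbf k,\mathbf l)$ under $\pr_1$ and $\pr_2$ are the reduced words
\begin{equation}\label{eq:projections}
c^{l_0}a\,c^{l_1}a\cdots a\,c^{l_{n+1}}
\quad\text{and}\quad
b^{k_0}d\,b^{k_1}d\cdots d\,b^{k_n}.
\end{equation}
Hence distinct triples $(n,\mathbf k,\mathbf l)$ give distinct elements of $G$.

\begin{definition}
Let $\Phi\in L^2(\TT^{2n+3})$ be a function of the angles $\theta_0,\ldots,\theta_n$ and $\varphi_0,\ldots,\varphi_{n+1}$, with Fourier coefficients $\widehat\Phi(\mathbf k,\mathbf l)$.
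We put
\[
W_n(\Phi)=\sum_{\mathbf k,\mathbf l}\widehat\Phi(\mathbf k,\mathbf l)\,g(\mathbf k,\mathbf l)\in\ell^2(G).
\]
\end{definition}

The maps $W_n$ are isometries with pairwise orthogonal images.
They turn products of functions into products of operators as follows.

\begin{lemma}\label{lem:symbol}
Let $f_0,\ldots,f_{2n+1}$ be measurable functions on $\TT^2$ such that
\[
\Phi=\prod_{j=0}^nf_{2j}(\theta_j,\varphi_j)\,f_{2j+1}(\theta_j,\varphi_{j+1})
\]
is square integrable.
Then, in $\mathcal U(G)$,
\[
(f_0\,a\,f_1)\,d\,(f_2\,a\,f_3)\,d\cdots d\,(f_{2n}\,a\,f_{2n+1})=W_n(\Phi).
\]
\end{lemma}

\begin{proof}
If each $f_i$ is a monomial in $b$ and $c$, then the identity follows by moving powers of $b$ past $a$, and powers of $c$ past $d$.
By multilinearity, it holds for trigonometric polynomials.

A bounded measurable function is the almost everywhere limit of a uniformly bounded sequence of trigonometric polynomials.
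Along such approximations, the left-hand side converges in measure, and the right-hand side converges in $\ell^2(G)$ by dominated convergence.
This proves the identity for bounded functions.
The general case follows in the same way from the truncations $f_i\mathbf 1_{\{|f_i|\leq k\}}$, whose products are dominated by $|\Phi|$.
\end{proof}

The next proof adapts Haagerup's argument for free groups~\cite{Haagerup}.
The bound involves only two of the angles at a time, however large $n$ may be.

\begin{lemma}\label{lem:norm}
If $\Psi$ is a smooth function on $\TT^{2n+3}$ and $\delta>0$, then
\[
\|W_n(\Psi)\|\leq\Bigl(1+\frac\pi\delta\Bigr)\sum_{i=0}^{n+1}\sum_{j=0}^{n}\bigl\|(1+\delta\partial_{\varphi_i})(1+\delta\partial_{\theta_j})\Psi\bigr\|_2.
\]
\end{lemma}

\begin{proof}
The function $\psi=W_n(\Psi)$ lies in $\ell^1(G)$.
For unit vectors $\xi,\zeta\in\ell^2(G)$, we have
\begin{equation}\label{eq:triple}
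|\langle\psi\xi,\zeta\rangle|\leq\sum_{g,h\in G}|\psi(g)|\,|\xi(h)|\,|\zeta(gh)|.
\end{equation}

Let $g=g(\mathbf k,\mathbf l)$ and $h\in G$.
When the product $\pr_1(g)\pr_1(h)$ is freely reduced, a suffix of the first word in \eqref{eq:projections} is cancelled.
Let $i\in\{0,\ldots,n+1\}$ be the number of its letters $a$ which survive.
Then the reduced words for $\pr_1(gh)$ and $\pr_1(h)$ begin, respectively, with
\[
c^{l_0}a\cdots c^{l_{i-1}}a
\quad\text{and}\quad
c^{-l_{n+1}}a^{-1}\cdots c^{-l_{i+1}}a^{-1}.
\]
Define $j\in\{0,\ldots,n\}$ in the same way from $\pr_2$ and the letter $d$.
Once $i$ and $j$ are given, the tuple
$u=(l_0,\ldots,l_{i-1},k_0,\ldots,k_{j-1})$
is determined by $gh$, and the tuple
$v=(l_{i+1},\ldots,l_{n+1},k_{j+1},\ldots,k_n)$
is determined by $h$.
Thus, there are pairwise disjoint sets $Y_u\subseteq G$, and pairwise disjoint sets $X_v\subseteq G$, such that $gh\in Y_u$ and $h\in X_v$.

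Fix $i$, $j$ and the values $l_i=l$ and $k_j=k$.
Then $g=g_{u,v}$ is determined by $u$ and $v$.
By two applications of the Cauchy--Schwarz inequality, the corresponding part of \eqref{eq:triple} is at most
\[
\sum_{u,v}|\psi(g_{u,v})|\,\|\xi\mathbf 1_{X_v}\|_2\,\|\zeta\mathbf 1_{Y_u}\|_2
\leq\Bigl(\sum_{u,v}|\psi(g_{u,v})|^2\Bigr)^{1/2}.
\]
Denote the right-hand side by $m_{k,l}$.
Parseval's identity gives
\[
\sum_{k,l}(1+\delta^2k^2)(1+\delta^2l^2)\,m_{k,l}^2=\bigl\|(1+\delta\partial_{\varphi_i})(1+\delta\partial_{\theta_j})\Psi\bigr\|_2^2.
\]
Since $\sum_{k\in\Z}(1+\delta^2k^2)^{-1}\leq1+\pi/\delta$, a third application of the Cauchy--Schwarz inequality bounds $\sum_{k,l}m_{k,l}$ by $1+\pi/\delta$ times this norm.
We finish by summing over $i$ and $j$.
\end{proof}

\section{On the inverse of \texorpdfstring{$T_\lambda$}{T}}\label{sec:inverse}

We now expand the inverse of $T_\lambda$ in level-labelled words.
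Lemma~\ref{lem:inverse} bounds its size from above, and Lemma~\ref{lem:test} provides the test operator needed for a matching lower bound.
Haagerup and Larsen~\cite{HL} similarly control a geometric series of free operators through $\ell^2$-norms.
The exponent $\sigma$ arises as in the power-law tails of Kesten~\cite{Kesten}, namely as the point where a Mellin transform takes the value $1$.

For $x,y>0$ and $-1<r<3$, put
\[
K(x,y)=\frac1{(x^2+y^2)^2}
\quad\text{and}\quad
I(r)=\frac1\pi\int_0^\infty\frac{t^r\dd t}{(1+t^2)^2}.
\]
By rescaling, we have for $0<s<1$ that
\begin{equation}\label{eq:mellin}
\begin{aligned}
\frac1\pi\int_0^\infty K(x,y)\,x^{3-s}\dd x&=I(3-s)\,y^{-s},\\
\frac1\pi\int_0^\infty K(x,y)\,y^{-s}\dd y&=I(-s)\,x^{-3-s}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:kappa}
The function $\kappa(s)=I(3-s)\,I(-s)$ is given on $(0,1)$ by
\[
\kappa(s)=\frac{(1+s)(2-s)}{8\sin(\pi s)}.
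\]
It has negative derivative on $(0,\frac12)$, and maps this interval onto $(\frac9{32},\infty)$.
\end{lemma}

\begin{proof}
The beta integral gives $I(r)=\frac1{2\pi}\Gamma(\frac{1+r}2)\Gamma(\frac{3-r}2)$.
By the reflection formula,
\[
I(3-s)=\frac{2-s}{4\sin(\pi s/2)}
\quad\text{and}\quad
I(-s)=\frac{1+s}{4\cos(\pi s/2)},
\]
which proves the expression for $\kappa$.
The second derivative of $\log I$ is the variance of $\log t$ for the density proportional to $t^r(1+t^2)^{-2}$, so $(\log\kappa)''>0$.
Since $\kappa(1-s)=\kappa(s)$, the derivative of $\kappa$ vanishes at $\frac12$ and is negative before it.
Finally, $\kappa(\frac12)=\frac9{32}$, and $\kappa(s)\to\infty$ as $s\to0$.
\end{proof}

Fix $\lambda$ with $0<\lambda<\sqrt{32}/3$, and write $T=T_\lambda$.
By Lemma~\ref{lem:kappa}, there is a unique $\sigma\in(0,\frac12)$ with $\lambda^2\kappa(\sigma)=1$.
This is the number in Theorem~\ref{thm:A}.

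On $\TT^2$, we use the functions $x=|1-e^{i\theta}|$ and $y=|1-e^{i\varphi}|$, and we define $x_j$ and $y_j$ from $\theta_j$ and $\varphi_j$ in the same way.
Each of these has the distribution
\[
\mathrm d\nu(x)=\frac{\mathrm dx}{\pi\,w(x)}\quad\text{on }(0,2),
\qquad\text{where } w(x)=\sqrt{1-x^2/4}\leq1.
\]
With $p=\frac14(1-b)^3(1+b)(1+c)$, we have
\[
\Delta=x^2+y^2
\quad\text{and}\quad
|p|^2=x^6\,w(x)^2\,w(y)^2.
\]
The element $B=\Delta a^{-1}\Delta$ is invertible in $\mathcal U(G)$, and $T=B-\lambda\,d\,p$.
The $n$-th term of the geometric series for $T^{-1}$ is
\[
Z_n=B^{-1}(\lambda\,d\,p\,B^{-1})^n=(\Delta^{-1}a\,\Delta^{-1})\bigl(d\,(\lambda p\Delta^{-1})\,a\,\Delta^{-1}\bigr)^n.
\]
This is a product of the kind in Lemma~\ref{lem:symbol}, with the function
\[
\Phi_n=\lambda^n\prod_{j=1}^np(\theta_j,\varphi_j)\prod_{j=0}^n\frac1{(x_j^2+y_j^2)(x_j^2+y_{j+1}^2)}.
\]
In the variables $x_j$ and $y_j$, the measure with density $|\Phi_n|^2$ becomes
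\begin{multline}\label{eq:chain}
K(x_0,y_0)\dd\nu(x_0)\dd\nu(y_0)\;K(x_n,y_{n+1})\dd\nu(y_{n+1})\\
\times\prod_{j=1}^n\Bigl(\frac{\lambda^2}{\pi^2}\,K(x_{j-1},y_j)\,K(x_j,y_j)\,x_j^6\,w(x_j)\,w(y_j)\dd x_j\dd y_j\Bigr).
\end{multline}

\begin{lemma}\label{lem:inverse}
The element $T$ has an inverse $Z\in\mathcal U(G)$.
Let $\sigma<s<\frac12$, and put $\rho_s=K(x,y)\,x^{-3-s}$.
If $h$ is a bounded function on $\TT^2$ with $\int|h|^2\rho_s<\infty$, then
\[
hZ=\sum_{n\geq0}W_n\bigl(h(\theta_0,\varphi_0)\,\Phi_n\bigr)
\quad\text{and}\quad
\|hZ\|_2^2\leq C\int_{\TT^2}|h|^2\rho_s,
\]
where the sum is orthogonal in $\ell^2(G)$ and $C$ does not depend on $h$.
\end{lemma}

\begin{proof}
We integrate \eqref{eq:chain} in the order $y_{n+1},x_n,y_n,\ldots,x_1,y_1$.
Splitting the first integral at $y_{n+1}=1$, we find that
\[
\int K(x_n,y_{n+1})\dd\nu(y_{n+1})\leq Cx_n^{-3}\leq Cx_n^{-3-s}.
\]
Since $w\leq1$, equation \eqref{eq:mellin} shows that integration over $x_j$ and $y_j$ turns $x_j^{-3-s}$ into at most $q\,x_{j-1}^{-3-s}$, where $q=\lambda^2\kappa(s)<1$.
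Hence
\[
\|h(\theta_0,\varphi_0)\,\Phi_n\|_2^2\leq C\,q^n\int|h|^2\rho_s.
\]
By Lemma~\ref{lem:symbol}, we have $hZ_n=W_n(h(\theta_0,\varphi_0)\Phi_n)$.
So $\sum_nhZ_n$ is an orthogonal sum which converges in $\ell^2(G)$ and satisfies the stated bound.

The function $h=\rho_s^{-1/2}$ is admissible here and is invertible in $\mathcal U(G)$.
Therefore $Z=\sum_nZ_n$ converges in measure, and $Z_n\to0$.
Letting $N\to\infty$ in
\[
T\sum_{n\leq N}Z_n=1-\lambda\,d\,p\,Z_N
\quad\text{and}\quad
\sum_{n\leq N}Z_nT=1-\lambda\,Z_N\,d\,p
\]
shows that $Z=T^{-1}$.
\end{proof}

We next show that this bound is nearly attained near $x=y=0$, and that this happens without any variable becoming much smaller than $x_0$.
The proof is an exponential change of measure.

\begin{lemma}\label{lem:mass}
Let $0<\varepsilon<1$.
There are constants $C,D\geq1$ such that, for every sufficiently small $\delta>0$, there is an integer $n\leq C\log(1/\delta)$ with
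\[
\int_\Omega|\Phi_n|^2\geq C^{-1}\delta^{-5-\sigma+\varepsilon}.
\]
Here $\Omega\subseteq\TT^{2n+3}$ is the set on which $x_0,y_0\in[\delta,2\delta]$ and all of the other variables $x_j,y_j$ lie in $[\delta/D,\frac12]$.
\end{lemma}

\begin{proof}
Let $\xi_j$ and $\eta_j$, for $j\geq1$, be independent positive random variables with the respective densities
\[
\frac{t^{3-\sigma}}{\pi I(3-\sigma)(1+t^2)^2}
\quad\text{and}\quad
\frac{t^{-\sigma}}{\pi I(-\sigma)(1+t^2)^2}.
\]
Given $x_0$, set $y_j=\eta_jx_{j-1}$ and $x_j=\xi_jy_j$.
As $\lambda^2\kappa(\sigma)=1$, the vector $(y_1,x_1,\ldots,y_n,x_n)$ has the density
\begin{equation}\label{eq:tilted}
\Bigl(\frac{x_0}{x_n}\Bigr)^{3+\sigma}\prod_{j=1}^n\frac{\lambda^2}{\pi^2}\,K(x_{j-1},y_j)\,K(x_j,y_j)\,x_j^6.
\end{equation}

The logarithms of $\xi_j$ and $\eta_j$ are integrable, and Lemma~\ref{lem:kappa} gives
\[
\gamma=\mathbb E\log(\xi_1\eta_1)=-\kappa'(\sigma)/\kappa(\sigma)>0.
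\]
By the strong law of large numbers, $j^{-1}\log(x_j/x_0)$ and $j^{-1}\log(y_j/x_0)$ tend to $\gamma$ almost surely.
Thus, there is a constant $D\geq1$, independent of $x_0$, such that the event $\mathcal E$ defined by
\[
\frac{x_j}{x_0},\ \frac{y_j}{x_0}\in\bigl[D^{-1}e^{(1-\varepsilon)\gamma j},\,De^{(1+\varepsilon)\gamma j}\bigr]\quad\text{for all }j\geq1
\]
has probability at least $\frac12$.

Let $n=\lfloor(1-\varepsilon)\gamma^{-1}\log(1/\delta)\rfloor$ and $x_0,y_0\in[\delta,2\delta]$.
On $\mathcal E$, we have $x_j,y_j\in[\delta/D,\,2D\delta^{\varepsilon^2}]$ for $1\leq j\leq n$, and $x_n\geq C^{-1}\delta^{2\varepsilon}$.
For small $\delta$, it follows that $\prod_{j=1}^nw(x_j)w(y_j)\geq\frac12$, and that each choice of $y_{n+1}\in[x_n,2x_n]$ satisfies the conditions defining $\Omega$.
Moreover,
\[
\int_{x_n}^{2x_n}K(x_n,y)\dd\nu(y)\geq\frac{x_n^{-3}}{25\pi}.
\]
Comparing \eqref{eq:chain} with \eqref{eq:tilted}, we obtain
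\[
\int_\Omega|\Phi_n|^2\geq\frac1{50\pi}\int_\delta^{2\delta}\!\!\int_\delta^{2\delta}K(x_0,y_0)\,x_0^{-3-\sigma}\,\mathbb E\bigl[\mathbf 1_{\mathcal E}\,x_n^\sigma\bigr]\dd\nu(x_0)\dd\nu(y_0).
\]
Since $\sigma<\frac12$, the expectation is at least $C^{-1}\delta^\varepsilon$.
The remaining factors contribute at least $C^{-1}\delta^{2}\delta^{-4}\delta^{-3-\sigma}$, as required.
\end{proof}

Let $P_\delta\in\mathcal N(G)$ be the indicator function of the set $x,y\in[\delta/2,3\delta]$.
For small $\delta$ and $\sigma<s<\frac12$, Lemma~\ref{lem:inverse} gives
\begin{equation}\label{eq:local}
\tau(P_\delta)\leq C\delta^2
\quad\text{and}\quad
\|P_\delta Z\|_2^2\leq C\delta^{-5-s}.
\end{equation}

\begin{lemma}\label{lem:test}
Let $0<\varepsilon<1$.
There is a constant $C$ such that, for every sufficiently small $\delta>0$, some $V\in\mathcal N(G)$ satisfies
\begin{gather*}
\langle P_\delta Z,V\rangle\geq C^{-1}\delta^{-5-\sigma+\varepsilon},\qquad
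\|V\|_2\leq\|P_\delta Z\|_2,\\
\|V\|\leq C\,\delta^{-1}\log^2(1/\delta)\,\|P_\delta Z\|_2.
\end{gather*}
\end{lemma}

\begin{proof}
Take $n$, $D$ and $\Omega$ from Lemma~\ref{lem:mass}.
Choose smooth functions $\chi_0,\chi_1\colon\mathbb R\to[0,1]$, with derivatives bounded by $C/\delta$, such that
\begin{itemize}
\item $\chi_0$ equals $1$ on $[\delta,2\delta]$ and is supported in $[\delta/2,3\delta]$; and
\item $\chi_1$ equals $1$ on $[\delta/D,\frac12]$ and is supported in $[\delta/(2D),1]$.
\end{itemize}
Define
\[
\chi=\chi_0(x_0)\chi_0(y_0)\prod_{j=1}^n\chi_1(x_j)\prod_{j=1}^{n+1}\chi_1(y_j).
\]
Then $\Psi=\chi\Phi_n$ is smooth, and we put $V=W_n(\Psi)$.

Write $\Phi'=P_\delta(\theta_0,\varphi_0)\Phi_n$.
By Lemma~\ref{lem:inverse}, $W_n(\Phi')$ is the orthogonal projection of $P_\delta Z$ to the image of $W_n$.
Hence $\langle P_\delta Z,V\rangle=\int\chi|\Phi_n|^2$.
As $\chi=1$ on $\Omega$, the first inequality follows from Lemma~\ref{lem:mass}.
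The second holds because $\|\Psi\|_2\leq\|\Phi'\|_2\leq\|P_\delta Z\|_2$.

For the third, let $f$ be $\Delta^{-1}$ or $p$.
On the set $x,y\in[\delta/(2D),1]$, we have
\[
\delta\,|\partial_\theta f|+\delta\,|\partial_\varphi f|+\delta^2\,|\partial_\theta\partial_\varphi f|\leq C|f|.
\]
For $\Delta^{-1}$, this follows from $|\partial_\theta\Delta|\leq2x$, $|\partial_\varphi\Delta|\leq2y$ and $\partial_\theta\partial_\varphi\Delta=0$.
For $p$, it follows from $|1-b|=x$ and $|1+b|,|1+c|\geq\sqrt3$.
Each angle occurs in at most four factors of $\Psi$, one of which is a cutoff.
Therefore the product rule gives the pointwise bound
\[
\bigl|(1+\delta\partial_{\varphi_i})(1+\delta\partial_{\theta_j})\Psi\bigr|\leq C\,|\Phi'|,
\]
where $C$ is independent of $i$, $j$, $n$ and $\delta$.
By Lemma~\ref{lem:norm}, we then have $\|V\|\leq C\delta^{-1}(n+2)^2\|\Phi'\|_2$.
Since $n\leq C\log(1/\delta)$, this completes the proof.
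\end{proof}

\section{Main theorems}\label{sec:main}

It remains to convert the estimates of Section~\ref{sec:inverse} into bounds on $N_T$, and to combine the lemmas of Section~\ref{sec:diagonals}.

\ThmA*

\begin{proof}
The existence and uniqueness of $\sigma$ follow from Lemma~\ref{lem:kappa}.
We keep the notation of Section~\ref{sec:inverse}, and estimate $N_T(1/R)$ for large $R$ by means of \eqref{eq:tail}.

We begin with the upper bound.
Choose $s$ and $r$ with $\sigma<s<\frac12$ and $\frac12<r<4/(7+s)$.
Since $\int(x^2+y^2)^{-r}\dd\nu(y)\leq Cx^{1-2r}$, we have
\[
\int_{\TT^2}\rho_s^{r/2}\leq C\int x^{1-(7+s)r/2}\dd\nu(x)<\infty.
\]
Let $P$ be the indicator function of $\{\rho_s\leq R^2\}$, and let $E=\mathbf 1_{[R,\infty)}(|Z^*|)$.
Then
\[
\|PZ\|_2^2\geq\|(E\wedge P)Z\|_2^2\geq R^2\,\tau(E\wedge P)\geq R^2\bigl(\tau(E)-\tau(1-P)\bigr).
\]
Applying Lemma~\ref{lem:inverse} with $h=P$, we find that
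\[
N_T(1/R)=\tau(E)\leq C\int_{\TT^2}\min\{1,R^{-2}\rho_s\}\leq CR^{-r}\int_{\TT^2}\rho_s^{r/2}.
\]
Hence $\alpha(T)\geq r$.
Letting $r\to4/(7+s)$ and then $s\to\sigma$ gives $\alpha(T)\geq4/(7+\sigma)$.

For the lower bound, fix $0<\varepsilon<\frac12-\sigma$.
Let $\delta$ be small, take $V$ from Lemma~\ref{lem:test}, and put
\[
R=\delta^{-(7+\sigma)/2+2\varepsilon}
\quad\text{and}\quad
E'=\mathbf 1_{[R,\infty)}(|Z|).
\]
As $\|Z(1-E')\|\leq R$, we have
\begin{align*}
\langle P_\delta Z,V\rangle
&\leq|\langle P_\delta Z(1-E'),V\rangle|+|\langle P_\delta Z,VE'\rangle|\\
&\leq R\,\tau(P_\delta)^{1/2}\,\|V\|_2+\|P_\delta Z\|_2\,\|V\|\,\tau(E')^{1/2}.
\end{align*}
We substitute the bounds of Lemma~\ref{lem:test}, and of \eqref{eq:local} with $s=\sigma+\varepsilon$, to obtain
\[
\delta^{-5-\sigma+\varepsilon}\leq C\,\delta^{-5-\sigma+3\varepsilon/2}+C\,\delta^{-6-\sigma-\varepsilon}\log^2(1/\delta)\,\tau(E')^{1/2}.
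\]
For small $\delta$, the first term on the right is at most half of the left-hand side.
Thus $N_T(1/R)=\tau(E')\geq\delta^{2+5\varepsilon}$ for all sufficiently small $\delta$, and so
\[
\limsup_{t\to0^+}\frac{\log N_T(t)}{\log t}\leq\frac{2+5\varepsilon}{(7+\sigma)/2-2\varepsilon}.
\]
Letting $\varepsilon\to0$, we conclude that $\alpha(T)=4/(7+\sigma)$, and that the lower limit which defines it is a limit.

Now let $\lambda=1$, so that $\sigma=0.0835\ldots$, and notice that $\alpha(4T_1)=\alpha(T_1)$.
Suppose that $\sigma$ is algebraic.
Its defining equation then shows that $\sin(\pi\sigma)$, and hence $e^{i\pi\sigma}$, is algebraic.
By the Gelfond--Schneider theorem, $\sigma$ is rational.
Therefore $2\sin(\pi\sigma)$ is an algebraic integer.
However, it equals the rational number $(1+\sigma)(2-\sigma)/4$, which lies strictly between $0$ and $1$.
This contradiction shows that $\sigma$, and with it $4/(7+\sigma)$, is transcendental.
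\end{proof}

To pass to manifolds, we realise $4T_1$ as a boundary map.

\CorA*

\begin{proof}
Let $Y$ be the product of two figure-eight graphs.
Attach a $4$-cell to $Y\vee S^3$ along the class $4T_1\cdot[S^3]\in\pi_3(Y\vee S^3)$.
The resulting complex $X$ has fundamental group $F_2\times F_2$, and the fourth boundary map of its universal cover is multiplication by $4T_1$.

Replace $X$ with a homotopy equivalent finite simplicial $4$-complex, embed it in $\mathbb R^{12}$, and let $M$ be the boundary of a smooth regular neighbourhood.
By general position, the map $M\to X$ is $7$-connected.
A $5$-connected map of finite complexes preserves the Novikov--Shubin invariant of the fourth boundary map of the universal cover \cite[Theorem~2.55]{Lueck}.
For $M$, this invariant is therefore $\alpha(4T_1)$.
\end{proof}

We turn to the groups for which the conjecture holds.

\ThmB*

\begin{proof}
By Lemma~\ref{lem:subgroups}(2), we may assume that $G=\Z^n\times F_m$.
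Let $\mu$ be the spectral measure of $A^*A$ with respect to $\tau$, so that $N_A(t)-N_A(0)=\mu((0,t^2])$.
Its moments are the numbers $\tau((A^*A)^\ell)$, whose generating function is the diagonal of a rational series by Lemma~\ref{lem:diagonal}.
The statement now follows from Lemma~\ref{lem:measure}, with $\alpha(A)=2r$ in the second case.
\end{proof}

\CorB*

\begin{proof}
If $G$ is virtually $\Z^n\times F_m$, then it satisfies the conjecture by Theorem~\ref{thm:B}.
Otherwise, it contains $F_2\times F_2$ or $L$ by Lemma~\ref{lem:alternative}.
Theorem~\ref{thm:A} and Lemma~\ref{lem:subgroups}(1) then provide an element of $\Z G$ with a transcendental Novikov--Shubin invariant.
\end{proof}

\end{document}
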